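# Programming the Bogoliubov Modes through Geometry Alone: From Arbitrary Lattice Models to Chiral Edge Excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, within Bogoliubov theory, that the positions of identical Bose-Einstein condensates suffice to encode any periodic two-dimensional tight-binding Hamiltonian of finite range, to any accuracy. The condensates are parallel tubes of dipoles with a common static tilt. They exchange no particles, and their interaction is not truncated. The encoded hoppings may be complex and may cross, so the density modes can form arbitrarily flat bands with any Chern number. With a soft-core interaction, the models that can be encoded are exactly the real ones. We also show that a gap with a nonzero Chern number requires at least three tubes per unit cell, and that a twisted kagome superlattice attains this minimum.

*Introduction.*— A platform for simulating solids is characterized by the set of Hamiltonians it can reproduce. Bands with a nonzero Chern number are a demanding test, since they require complex hoppings. For bosonic excitations they have been obtained from tunneling in a gauge field [1,2], from spontaneous chiral order [3], from the exchange of internal excitations between dipoles [4], and from rotating the polarization of pinned dipoles [5]. All of these routes break time-reversal symmetry.

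Darvishi, Pouresmaeeli, and Abedinpour [6] proposed a simpler platform, made of condensates coupled only through their densities. They cast its collective modes as a tight-binding eigenvalue problem and worked out the Su-Schrieffer-Heeger (SSH) and Lieb lattices, with couplings up to second neighbors. They suggested that other models should be accessible, but did not determine which. Their couplings are real, as are those in studies of planar arrays of dipolar tubes [7,8], and real couplings give a zero Chern number in every gap. It is also unclear how much freedom geometry offers, because moving one condensate changes all of its couplings at once.

In this letter, we determine what the platform can simulate. For tilted dipoles the answer is every periodic finite-range model in the plane. For the soft-core potential of Ref. [6] it is every real one. We then find the smallest unit cell that supports a Chern gap. The many-body Hamiltonian and the condensate are time-reversal invariant throughout.

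We borrow two ideas. Xiao *et al.* [9] used a conserved axial momentum as a synthetic flux in acoustic crystals with chiral channels. The subdivision and uncrossing of couplings with auxiliary sites, and our notion of simulation, are adapted from Hamiltonian complexity [10,11]; see also Refs. [12,13] on the design of tight-binding networks. The gadgets of Refs. [10,11] assume freely adjustable coupling constants. Here every modulus and phase has to come from one fixed pair potential.

*Model.*— Consider identical thin tubes along $z$, at transverse positions $\mathbf R_i$, with particle mass $m$, linear density $n$, and no tunneling. As in Ref. [6], we use zero-temperature Bogoliubov theory. At axial wave vector $q$, the density and phase fluctuations obey

$$\hbar\,\partial_t\delta n_i=2n\varepsilon_q\vartheta_i,\qquad \hbar\,\partial_t\vartheta_i=-\Big[\frac{\varepsilon_q}{2n}+u_{\rm S}(q)\Big]\delta n_i-\sum_jW_{ij}(q)\,\delta n_j ,$$

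where $\varepsilon_q=\hbar^2q^2/2m$ and $u_{\rm S}$ is the intra-tube interaction. For a pair potential $u$, we have $W_{ii}=0$ and $W_{ij}=v(\mathbf R_i-\mathbf R_j)$, with $v(\mathbf R)=\int dz\,e^{-iqz}u(\mathbf R,z)$. The squared mode energies are therefore the eigenvalues of the dynamical matrix of Ref. [6],

$$\mathcal D(q)=E_s^2(q)+2n\varepsilon_qW(q),\qquad E_s^2=\varepsilon_q^2+2n\varepsilon_qu_{\rm S}. \tag{1}$$

The matrix $W$ is Hermitian, and $W(-q)=W(q)^*$. It is real for central potentials.

For dipoles along $\hat{\mathbf d}=(\sin\theta,0,\cos\theta)$, the potential is $u=-(C/4\pi)(\hat{\mathbf d}\cdot\nabla)^2r^{-1}$, with $C>0$ the dipolar coupling constant. The axial transform of $1/r$ is $2K_0(|q|R)$, where $K_\nu$ denotes a modified Bessel function. For $q>0$ and $\mathbf R=R(\cos\phi,\sin\phi)$, this gives

$$v(\mathbf R)=\frac{Cq^2}{2\pi}\Big[\big(\cos^2\theta-\tfrac12\sin^2\theta\big)K_0-\tfrac12\sin^2\theta\,K_2\cos2\phi+i\sin2\theta\,K_1\cos\phi\Big], \tag{2}$$

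with all Bessel functions evaluated at $qR$. The imaginary part arises because an oblique tilt makes the inter-tube potential asymmetric in $z$.

We assume that an isolated tube is stable, in the sense that $u_0\equiv\inf_q[u_{\rm S}(q)+\varepsilon_q/2n]>0$. An array is then stable if $\|W(q)\|<u_0$ for all $q$. For dipolar tubes with minimum spacing $R_{\min}$, the Supplement proves

$$\|W(q)\|\le \frac{4C}{\pi R_{\min}^2}. \tag{3}$$

*Simulation of an arbitrary lattice model.*— Let $h$ be a periodic Hermitian hopping matrix of finite range on a two-dimensional lattice, with $M$ orbitals per cell. Take a superlattice with $M$ *marked* tubes per cell and call the other tubes *auxiliary*. Let $\iota$ be the inclusion of the marked amplitudes into all amplitudes. Bloch matrices are taken periodic in the superlattice wave vector $\mathbf k$.

We say that the array *simulates $h$ at $q$ with accuracy $\epsilon$* if there are a scale $\kappa>0$ and a smooth periodic isometry $Q(\mathbf k)$ such that, for all $\mathbf k$,

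$$WQ=\kappa\,Q\tilde h,\qquad \|\tilde h-h\|\le\epsilon,\qquad\|Q-\iota\|\le\epsilon, \tag{4}$$

and all other eigenvalues of $W$ have modulus at least $\kappa/\epsilon$. The modes nearest to $E_s(q)$ then reproduce both the bands and the wave functions of $h$.

**Theorem 1.**

(a) *Fix $h$, a tilt $0<\theta<\pi/2$, and $q\ne0$. For every sufficiently small $\epsilon$, a stable superlattice of identical dipolar tubes simulates $h$ at $q$ with accuracy $\epsilon$. The number of tubes per cell is independent of $\epsilon$. The lattice constant is $O(|q|^{-1}\ln\epsilon^{-1})$, and $\kappa\ge Cq^2\epsilon^{\nu}$, where $\nu$ depends only on $h$ and $\theta$.*

(b) *With the soft-core potential $u=U\Theta(r_c-r)$, $U>0$, the matrix $h$ can be simulated to every accuracy if and only if its real-space elements are real. In that case, one stable array serves all $q$ in any prescribed bounded interval.*

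The next four sections give the proof. We take $q>0$, since negative $q$ follows by complex conjugation.

*Reduction to a planar circuit.*— We view a Hermitian matrix $H$ as a weighted graph. Suppose two auxiliary sites $p,p'$ have zero diagonal elements and $H_{pp'}=t\neq0$. Eliminating them at zero eigenvalue, that is, taking the Schur complement, gives

$$H_{ij}\to H_{ij}-\frac{H_{ip'}H_{pj}}{t}-\frac{H_{ip}H_{p'j}}{t^*}. \tag{5}$$

Each of the following moves inserts such a pair, with $t=-1$, in every cell. Equation (5) undoes each move exactly.

(i) *Subdivision.* Replace a bond $H_{ij}=w$ by $H_{pj}=w$ and $H_{ip'}=1$. With $i=j$ and $w=h_{jj}/2$, the same move replaces an on-site energy.

(ii) *Splitting.* Set $H_{pj}=1$ and transfer two bonds of $j$ to $p'$. The degree of $j$ drops by one, while $p$ and $p'$ have degrees two and three.

(iii) *Uncrossing.* Let the bonds $H_{31}=w$ and $H_{42}=w'$ cross, with sites $1,2,3,4$ in cyclic order. Replace them by

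$$H_{p1}=w,\quad H_{p2}=w',\quad H_{3p'}=H_{4p'}=1,\quad H_{41}=-w,\quad H_{32}=-w'. \tag{6}$$

This is a planar ladder with rails $1$–$p$–$2$ and $4$–$p'$–$3$. Its two outer rungs cancel the unwanted terms generated by Eq. (5).

First apply (i) to every nonzero element of $h$. The diagonal now vanishes, and no bond joins two marked sites or two translates of one site. Next apply (ii) until all degrees are at most three. Draw the graph periodically, with finitely many simple crossings per cell. Subdivide until each crossing lies in its own small disk, with four auxiliary end points of degree two, and apply (iii) there.

The result is a periodic plane graph $\Gamma$ of degree at most three. Successive eliminations reduce it exactly to $h$.

*Wires of condensates.*— We realize each edge of $\Gamma$ as a chain of tubes $0,1,\dots,\ell$, with $\ell$ odd and bonds $t_j=H_{j,j-1}$. By Eq. (5), eliminating the interior of this *wire* leaves the single bond

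$$w=(-1)^{(\ell-1)/2}\,\frac{t_1t_3\cdots t_\ell}{t_2^*t_4^*\cdots t_{\ell-1}^*}. \tag{7}$$

We must therefore control the moduli $|t_j|$ and the total phase $\sum_j\arg t_j$.

Write positions as $L\mathbf r$ and put $x=qL$. The large-argument expansion of Eq. (2) gives, uniformly for $r\ge1/2$,

$$\frac{v(L\mathbf r)}{J_x}=\frac{e^{-x(r-1)}}{\sqrt r}\Big[(\cos\theta+i\sin\theta\cos\phi)^2+O(1/x)\Big],\qquad J_x=\frac{Cq^2e^{-x}}{\sqrt{8\pi x}}. \tag{8}$$

The leading term in the bracket never vanishes, and its phase is $\varphi(\phi)=2\arctan(\tan\theta\cos\phi)$. We measure all bonds in units of $J_x$.

To build a reference geometry, redraw $\Gamma$ periodically on a sufficiently fine square grid. Its edges become grid paths that meet only at their ends, each containing a horizontal step. Magnify the drawing by a large integer and put a tube at every integer point of every path. Bonded tubes are now at distance $1$, and all other pairs are at least $\sqrt2$ apart.

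In the middle of a long horizontal segment of each wire, replace $3N$ steps by a zigzag of $4N$ unit bonds that go alternately up and down. The first $2N$ bonds each advance horizontally by $3/4+s$, and the last $2N$ by $3/4-s$, where $0<s<1/8$. The ends do not move as $s$ varies, and unbonded tubes stay at least $5/4$ apart. Up to orientation, the zigzag contributes the phase

$$4N\Big\{\arctan\big[(\tfrac34+s)\tan\theta\big]+\arctan\big[(\tfrac34-s)\tan\theta\big]\Big\}. \tag{9}$$

The arctangent is strictly concave for positive argument, so this phase has a strictly negative derivative in $s$. For large $N$ its range exceeds $2\pi$. We choose the parity of $N$ to make $\ell$ odd. We then choose $s$ so that $\Theta_0=\sum_j\varphi(\phi_j)$ is the total phase that Eq. (7) requires for the given edge of $\Gamma$. The number of tubes is fixed from here on.

Small displacements now make the moduli and the total phase exact at finite $x$. Keep the ends of a wire fixed and define, as a function of its interior positions,

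$$\Psi_x=\Big(-\frac{\ln|t_1|}{x},\dots,-\frac{\ln|t_\ell|}{x},\ \sum_j\arg t_j\Big).$$

By Eq. (8), $\Psi_x$ converges uniformly near the reference geometry to

$$\Psi_\infty=\Big(r_1-1,\dots,r_\ell-1,\ \sum_j\varphi(\phi_j)\Big).$$

The derivative of $\Psi_\infty$ at the reference geometry is surjective. Indeed, the wire is not straight, so the normals to its bonds span the plane. Any infinitesimal elongations of the bonds can thus be compensated by rotations that keep the ends fixed. Varying $s$ then changes the last component alone.

Hence $\Psi_\infty$ has a continuous right inverse $\Sigma$ on a closed cube $\|y-y_0\|_\infty\le2d$ about $y_0=(0,\dots,0,\Theta_0)$. We take $d$ common to all wires, and so small that no tube moves by more than $1/40$. For large $x$, we have $\|\Psi_x(\Sigma(y))-y\|_\infty\le d$ on this cube. If $\|y_*-y_0\|_\infty\le d$, the map

$$y\mapsto y_*+y-\Psi_x(\Sigma(y))$$

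sends the cube into itself. Brouwer's theorem gives a fixed point, at which $\Psi_x=y_*$ exactly.

Put $\mu=\min(d/2,1/15)$ and $\eta=e^{-\mu x}$. For an edge of weight $w$, prescribe the total phase $\Theta_0$, the modulus $|t_1|=|w|$, and unit modulus for the other bonds. Then multiply the modulus of every bond that touches a marked tube by $\eta$. For large $x$ these targets lie within $d$ of $y_0$, so they are attained.

*Effective Hamiltonian.*— A change of phases on the interior tubes puts the whole phase of each wire on its first bond. In blocks of marked and auxiliary tubes, the bonded couplings then form the matrix

$$H_\eta=\begin{pmatrix}0&\eta B\\ \eta B^\dagger&G\end{pmatrix},\qquad -BG^{-1}B^\dagger=h, \tag{10}$$

where $B$ and $G$ do not depend on $x$. The second identity holds because successive Schur complements compose. Moreover, $\det G(\mathbf k)$ is the product of the nonzero constants $-|t|^2$ of the eliminated pairs. Thus $G^{-1}(\mathbf k)$ is uniformly bounded.

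All unbonded pairs are at least $6/5$ apart, and the density of tubes is bounded. By Eq. (8), their couplings have absolute row sums $O(e^{-x/5})$. The untruncated interaction therefore satisfies

$$\hat W\equiv W/J_x=H_\eta+O(\eta^3) \tag{11}$$

in operator norm.

Since $\hat W={\rm diag}(0,G)+O(\eta)$, it has $M$ eigenvalues near zero, and the others stay a fixed distance away. The spectral projector on the first group is smooth in $\mathbf k$, and the resolvent formula gives $\Pi=\iota\iota^\dagger+O(\eta)$. Define

$$X=\begin{pmatrix}1\\-\eta G^{-1}B^\dagger\end{pmatrix},\qquad S=X^\dagger\Pi X=1+O(\eta),\qquad Q=\Pi XS^{-1/2}.$$

Then $Q=\iota+O(\eta)$ is an isometry onto the range of $\Pi$. Equation (10) gives $H_\eta X=\eta^2\iota h$, so $\hat WX=\eta^2Xh+O(\eta^3)$. Consequently,

$$Q^\dagger\hat WQ=\eta^2S^{1/2}hS^{-1/2}+O(\eta^3)=\eta^2\,[h+O(\eta)]. \tag{12}$$

Taking $\eta$ to be a small fixed multiple of $\epsilon$ yields Eq. (4), with $\kappa=\eta^2J_x$. The other eigenvalues of $W$ are at least of order $\kappa/\eta^2$ in modulus. The bounds on the lattice constant and on $\kappa$ follow from $qL=\mu^{-1}\ln\eta^{-1}$. Finally, $R_{\min}\ge19L/20$ grows as $\epsilon\to0$, so Eq. (3) ensures stability at every wave vector. This proves Theorem 1(a).

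*Central interactions.*— If $W$ is real in the site basis, so is its spectral projector $\Pi=QQ^\dagger$. Equation (4) implies $\iota^\dagger\Pi W\iota/\kappa=h+O(\epsilon)$. Letting $\epsilon\to0$ shows that $h$ is real. This necessary condition holds for every central potential.

Conversely, for the soft-core potential,

$$v(R)=\frac{2U}{q}\sin\!\Big(q\sqrt{r_c^2-R^2}\Big)\quad\text{for }R<r_c,$$

and $v=0$ otherwise. If $h$ is real, so are the weights of $\Gamma$. Use the same reference geometry, with $L=r_c$ and any fixed $s$, and set the sign in Eq. (7) through the choice of $N$ modulo four.

The bond lengths can be varied independently, as shown above. For small $z_0$ we may therefore impose $(r_c^2-R_j^2)^{1/2}=z_0|t_j|$, with the same target moduli as before. Unbonded tubes do not interact, so

$$W/(2Uz_0)=H_\eta+O(q^2z_0^2).$$

For small enough $z_0$, this is Eq. (11) on the whole prescribed interval of $q$, and Eq. (12) follows. Also $\|W(q)\|=O(Uz_0)<u_0$ for all $q$. This proves Theorem 1(b). ∎

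*Flat Chern bands.*— Theorem 1 contains the SSH and Lieb models of Ref. [6], now with all dipolar tails included. It also has a consequence that no central interaction can reproduce.

**Corollary.** *For any integer $\mathcal C$ and any $q\ne0$, a stable superlattice of identical tubes of tilted dipoles has an isolated density band with Chern number $\mathcal C$. The ratio of its gaps to its width can be made arbitrarily large.*

To see this, take a smooth map $\hat{\mathbf g}(\mathbf k)$ of degree $\mathcal C$ from the Brillouin zone to the unit sphere. The matrix $\hat{\mathbf g}\cdot\boldsymbol\sigma$ has flat bands at $\pm1$, with Chern numbers $\mathcal C$ and $-\mathcal C$. As in Ref. [14], truncating its Fourier series gives a finite-range $h$ within $\epsilon$ of it. By Eq. (4), $W$ then has two bands with these Chern numbers, of width at most $4\epsilon\kappa$ and with gaps of at least $(2-4\epsilon)\kappa$. Since $\kappa\to0$ with $\epsilon$, the mode energy given by Eq. (1) is asymptotically linear in $W$ on this scale, and the claim follows.

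*Twisted kagome superlattice and chiral edge excitations.*— The general construction uses large cells, but a Chern band needs very few tubes. Let $\mathbf e(\phi)=L(\cos\phi,\sin\phi)$. Place tubes $1,2,3$ at $0$, $\mathbf e(225^\circ)$, and $\mathbf e(285^\circ)$, and repeat them with the translations

$$\mathbf a_j=2\cos15^\circ\;\mathbf e(120^\circ j-90^\circ),\qquad j=1,2,3.$$

This is a twisted kagome lattice [15], whose two families of triangles are rotated by $\pm15^\circ$. Below, a *gap* means an interval that is free of spectrum for all $\mathbf k$ at fixed $q$.

**Theorem 2.**

(a) *With one or two tubes per cell, and any pair potential for which $W$ is continuous in $\mathbf k$, every gap has zero Chern number. This holds even if the tubes differ in density and in $u_{\rm S}$.*

(b) *On the twisted kagome superlattice, let $\cos^2\theta=1/3$. For every $x=|q|L\ge8$, the untruncated matrix $W(q)$ has no spectrum in*

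$$\big[(1.70+\tau)J,\ (2.07-\tau)J\big],\qquad J=\frac{Cq^2K_1(x)}{6\pi},\quad\tau=0.16\,e^{-0.4(x-8)}. \tag{13}$$

*One band lies above this gap. Its Chern number has modulus one and is odd in $q$. The array is stable if $u_0>4C/\pi L^2$.*

For part (a), only a gap between the two bands of a two-tube cell needs an argument. If $E^2$ lies in it, write

$$\mathcal D-E^2=\Lambda\,[W(\mathbf k)+{\rm diag}(\lambda_1,\lambda_2)]\,\Lambda,\qquad \Lambda={\rm diag}\big(\sqrt{2n_i\varepsilon_q}\big),$$

where $\lambda_1$ and $\lambda_2$ are independent of $\mathbf k$. Deforming $\Lambda$ to the identity keeps this matrix invertible, and so preserves the Chern number. Now $W_{11}(\mathbf k)=W_{22}(\mathbf k)$, because both are the same sum over the Bravais lattice. The $\sigma_z$ component of the bracket is therefore constant. Its Bloch vector misses a pole of the sphere and has degree zero.

For part (b), take $q>0$ and begin with nearest neighbors. The bonds $1\to2$, $2\to3$, $3\to1$ point along $225^\circ,345^\circ,105^\circ$ in one triangle, and along $15^\circ,135^\circ,255^\circ$ in the other. Equation (2) reduces to $v/J=-\rho\cos2\phi+2\sqrt2\,i\cos\phi$, with $\rho=K_2(x)/K_1(x)$. The two triangles thus carry the bonds $(\alpha,\beta,\gamma)$ and $(\beta,\alpha,\gamma)$, where

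$$\alpha=-2i,\qquad\beta=-\tfrac{\sqrt3}{2}\rho+i(\sqrt3+1),\qquad\gamma=\tfrac{\sqrt3}{2}\rho-i(\sqrt3-1).$$

Both are traversed counterclockwise and enclose the same flux $\Phi=\arg\Delta$, with

$$\Delta=\alpha\beta\gamma=6\rho-i\big(4-\tfrac32\rho^2\big). \tag{14}$$

The Supplement shows that $1<\rho<1.2$. Hence $\cos\Phi>0$ and $\sin\Phi\ne0$.

Let $k_j=-\mathbf k\cdot\mathbf a_j$, so that $k_1+k_2+k_3=0$. In units of $J$, the nearest-neighbor Bloch matrix $H$ has zero diagonal and

$$H_{21}=\alpha+\beta e^{ik_1},\qquad H_{32}=\beta+\alpha e^{ik_2},\qquad H_{13}=\gamma(1+e^{ik_3}).$$

Put $a=|\alpha|^2$, $b=|\beta|^2$, $c=|\gamma|^2$, and $\zeta=e^{ik_1}+e^{-ik_2}$. Expanding the determinant gives

$$\det(\lambda-H)=\lambda^3-2(a+b)\lambda-2\,{\rm Re}(Z\zeta)-Y|\zeta|^2,$$

where $Y=c\lambda+2\,{\rm Re}\,\Delta$ and $Z=\alpha^*\beta\,(\lambda+\Delta/a+\Delta^*/b)$. Using $|\Delta|^2=abc$, one finds

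$$|Z|^2=(a\lambda+2\,{\rm Re}\,\Delta)(b\lambda+2\,{\rm Re}\,\Delta)+c(a-b)^2.$$

For $0<\lambda<2|\gamma|$, completing the square in $\zeta$ gives a bound independent of $\mathbf k$:

$$\det(\lambda-H)\le\lambda^3-2(a+b)\lambda+\frac{|Z|^2}{Y}=\frac{f^2-g^2}{cY}, \tag{15}$$

$$f(\lambda)=c\lambda^2+\lambda\,{\rm Re}\,\Delta-c(a+b),\qquad g(\lambda)=|{\rm Im}\,\Delta|\sqrt{4c-\lambda^2}.$$

Wherever $|f|<g$, the determinant is negative for all $\mathbf k$. Since $H$ is traceless and $\lambda>0$, exactly one band then lies above $\lambda$. The Supplement verifies that $|f|<g$ throughout $[1.70,2.07]$, and that $f(2|\gamma|)>0$.

To find the Chern number, keep the phases of $\alpha,\beta,\gamma$ fixed and move their moduli linearly to $(1,1,1)$. We have

$$f(2|\gamma|)=c\Big(4|\gamma|^2-\big||\alpha|-|\beta|e^{i\Phi}\big|^2\Big).$$

The condition $2|\gamma|>\big||\alpha|-|\beta|e^{i\Phi}\big|$ defines a convex set of moduli. It holds at both ends of the path, and hence along it. Since $f(0)<0$, the function $f$ always has a root in $(0,2|\gamma|)$, where the bound (15) is strictly negative. The upper band therefore stays isolated.

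The end point is the model of Ohgushi, Murakami, and Nagaosa [16]: a kagome lattice with equal hopping moduli and flux $\Phi$ through each triangle. They showed that its upper band has Chern number $\pm1$ whenever $\sin\Phi\ne0$.

The Supplement bounds the norm of all remaining dipolar couplings by $\tau J$. Switching them on leaves the interval (13) free of spectrum and preserves the Chern number. Its oddness in $q$ follows from $W(-q)=W(q)^*$, and stability follows from Eq. (3). ∎

Cutting the array simply restricts $W$ to the remaining tubes, since each tube keeps its own density. For a gapped lattice operator with exponentially decaying elements, the net number of chiral modes of a half plane equals the bulk Chern number [17]. One net branch of density waves therefore crosses the gap (13) and runs along the boundary, in opposite directions for $q$ and $-q$. No lattice or sublattice symmetry is needed to protect it, in contrast to the SSH modes. The protection requires only that the boundary be uniform along $z$, so that $q$ is conserved.

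*Conclusions and future directions.*— We have determined which periodic finite-range models can be simulated by interaction-coupled tubes of condensate. A soft-core interaction gives exactly the real ones, and a static oblique polarization gives all of them. Positions are the only design parameters. Three tubes per cell are necessary and sufficient for a Chern gap.

These results hold at the Bogoliubov level used in Ref. [6], and they do not address damping, temperature, or strong one-dimensional fluctuations. The energy scales are also small. At the threshold of Theorem 2, $J\approx5\times10^{-4}\,C/L^2$, and Theorem 1 is an existence result whose constants we have not optimized. The threshold $|q|L=8$ comes from a simple norm estimate. Finding Chern gaps at $|q|L\sim1$, where the couplings are much stronger, would be the next step toward an experiment.

## References

[1] S. Furukawa and M. Ueda, New J. Phys. **17**, 115014 (2015).

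[2] Z. Jalali-mola, T. Grass, V. Kasper, M. Lewenstein, and U. Bhattacharya, Phys. Rev. Lett. **131**, 226601 (2023).

[3] Y.-G. Yue, J. Lou, and Y. Chen, arXiv:2611.00954.

[4] N. Y. Yao *et al.*, Phys. Rev. Lett. **109**, 266804 (2012); D. Peter *et al.*, Phys. Rev. A **91**, 053617 (2015).

[5] M. Di Liberto, A. Kruckenhauser, P. Zoller, and M. A. Baranov, arXiv:2108.11856.

[6] M. Darvishi, F. Pouresmaeeli, and S. H. Abedinpour, arXiv:2408.06125.

[7] C. Kollath, J. S. Meyer, and T. Giamarchi, Phys. Rev. Lett. **100**, 130403 (2008).

[8] C. Polvara, N. Verma, S. Gopalakrishnan, and V. Oganesyan, arXiv:2610.38801.

[9] M. Xiao, W.-J. Chen, W.-Y. He, and C. T. Chan, Nat. Phys. **11**, 920 (2015).

[10] R. Oliveira and B. M. Terhal, Quantum Inf. Comput. **8**, 900 (2008).

[11] T. S. Cubitt, A. Montanaro, and S. Piddock, Proc. Natl. Acad. Sci. USA **115**, 9497 (2018).

[12] S. Longhi, arXiv:1601.03499.

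[13] E. Rivera-Mociños and E. Sadurní, arXiv:1506.03876.

[14] T. Neupert, L. Santos, C. Chamon, and C. Mudry, Phys. Rev. Lett. **106**, 236804 (2011).

[15] K. Sun, A. Souslov, X. Mao, and T. C. Lubensky, Proc. Natl. Acad. Sci. USA **109**, 12369 (2012).

[16] K. Ohgushi, S. Murakami, and N. Nagaosa, Phys. Rev. B **62**, R6065 (2000).

[17] P. Elbau and G. M. Graf, Commun. Math. Phys. **229**, 415 (2002).

[18] *NIST Digital Library of Mathematical Functions*, Sec. 10.32.

# Supplementary materials

## Uniform bound on the dipolar couplings

Fix $q\ne0$. Let $T$ be the operator on the transverse plane with Fourier multiplier $C(\hat{\mathbf d}\cdot\mathbf p)^2/p^2$, where $\mathbf p=(\mathbf p_\perp,q)$. Then $0\le T\le C$, and the kernel of $T$ away from the origin is $v$.

Away from the origin, $(\nabla^2-q^2)v=0$. The average of $v$ over a disk of radius $R_0$ that avoids the origin is therefore its central value times

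$$F=\frac{2I_1(|q|R_0)}{|q|R_0}\ge1.$$

Take $R_0<R_{\min}/2$ and compress $T$ to the normalized indicator functions of the disks around the tubes. These functions are orthonormal. The resulting matrix is $T_0+\pi R_0^2F^2W$, where $T_0\in[0,C]$ is the common diagonal element. Its spectrum lies in $[0,C]$, so $\pi R_0^2F^2\|W\|\le C$. Letting $R_0\to R_{\min}/2$ proves Eq. (3).

## Bounds on the Bessel functions

We use the representation [18]

$$\sqrt{\frac{2x}{\pi}}\,e^xK_\nu(x)=\frac1{\Gamma(\nu+\frac12)}\int_0^\infty dt\,e^{-t}t^{\nu-1/2}\Big(1+\frac t{2x}\Big)^{\nu-1/2}.$$

For $y\ge0$, we have $(1+y)^{3/2}\le1+\frac32y+\frac38y^2$ and $(1+y)^{1/2}\ge1+\frac12y-\frac18y^2$. Together with $K_2>K_1$, these give

$$1<\rho\le\frac{1+\frac{15}{8x}+\frac{105}{128x^2}}{1+\frac3{8x}-\frac{15}{128x^2}}<1.2\qquad(x\ge8). \tag{S1}$$

The representation also shows that $\sqrt x\,e^xK_1(x)$ decreases. Since $\sqrt{1.2^2+8}<3.08$, at $\cos^2\theta=1/3$ we obtain

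$$|v(L\mathbf r)|/J\le3.08\,r^{-1/2}e^{-x(r-1)}\qquad(r\ge1,\ x\ge8). \tag{S2}$$

For $\phi=\pm60^\circ$ or $\pm120^\circ$, the right side can be halved.

## Gap of the nearest-neighbor model

Let $\sigma=3\rho^2/4\in[0.75,1.08]$. Then

$$a+b=8+2\sqrt3+\sigma,\qquad c=4-2\sqrt3+\sigma,\qquad|{\rm Im}\,\Delta|=4-2\sigma.$$

For $1.70\le\lambda\le2.07$,

$$\partial_\rho f=6\lambda-\tfrac32\rho\,(a+b+c-\lambda^2)<12.42-13.8<0.$$

Also, $\ln g$ is concave in $\sigma$. The extremes of $f$ and the minimum of $g$ are thus attained at $\rho=1$ or $\rho=1.2$. Their values, to two decimals, are:

| | $f(1.70)$ | $g(1.70)$ | $f(2.07)$ | $g(2.07)$ |
|---|---|---|---|---|
| $\rho=1$ | $-1.79$ | $3.75$ | $2.22$ | $2.32$ |
| $\rho=1.2$ | $-3.36$ | $3.48$ | $1.56$ | $2.72$ |

For every allowed $\rho$, it follows that $f+g>0$ at $\lambda=1.70$ and $f-g<0$ at $\lambda=2.07$. Between these points, $\partial_\lambda f>10$ and $|\partial_\lambda g|<6$, so both $f+g$ and $f-g$ increase. Hence $|f|<g$ on the whole interval.

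Finally, $2|\gamma|>2.26$, and $f$ increases for $\lambda>0$. Therefore $f(2|\gamma|)>f(2.07)>0$.

## Effects of all further neighbors

In units of $L$, each tube of the twisted kagome superlattice has four neighbors at distance $1$, two at $\sqrt2$, and eight at $2\cos15^\circ\approx1.932$. All others are farther than $2.39$.

The bonds of length $\sqrt2$ lie along $120^\circ$, $240^\circ$, and $0^\circ$ for the pairs $1\to2$, $2\to3$, and $3\to1$, respectively. At each tube, at least one of the two therefore obeys the halved form of Eq. (S2). At $x=8$, these two bonds contribute less than $0.142$ to the absolute row sum of $W/J$. The next eight contribute less than $0.011$.

Disks of radius $1/2$ around the tubes do not overlap, so at most $(2r+1)^2$ tubes lie within distance $r$. The remaining tubes contribute at most

$$3.08\Big[49\,e^{-8(1.39)}+\sum_{j\ge3}(2j+3)^2e^{-8(j-1)}\Big]<0.003 .$$

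The total is below $0.16$. For $x\ge8$, every term in these bounds decreases at least as fast as $e^{-0.4(x-8)}$. The norm of a Hermitian matrix is at most its largest absolute row sum, so all couplings beyond nearest neighbors together have norm less than $\tau J$.
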